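# A short proof of the p-adic Riemann–Hilbert theorem for smooth varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Diao, Lan, Liu and Zhu attached an algebraic filtered connection with regular singularities to every de Rham $p$-adic local system on a smooth variety. They also proved the de Rham comparison theorem with these coefficients. We give a short proof of their theorem in full. It uses no log adic spaces, no decompletion formalism and no theory of $p$-adic differential equations. The extension across the boundary is produced by one ordinary projector.

## 1. Introduction

Let $k$ be a complete discretely valued field of characteristic $(0,p)$ with perfect residue field, and let $C=\widehat{\bar k}$. Let $X$ be a smooth variety over $k$. A $p$-adic local system on $X$ is a lisse $\mathbb Q_p$-sheaf $L$. Since $X$ is normal, $L=\Lambda[1/p]$ for a torsion-free lisse $\mathbb Z_p$-sheaf $\Lambda$.

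Following Scholze [S2, Defs. 7.5, 8.3], $L$ is *de Rham* if there is a filtered horizontal isomorphism
$$\mathcal E\otimes\mathcal O\mathbb B_{\rm dR}\cong L\otimes\mathcal O\mathbb B_{\rm dR}\qquad\text{on }X^{\rm an}_{\text{proét}}.\tag{1}$$
Here $\mathcal E$ is a vector bundle on $X^{\rm an}$ with an integrable connection and a Griffiths-transverse filtration by subbundles.

A *good compactification* is an open immersion $j:X\to Y$ with $Y$ smooth and proper and $D=Y\setminus X$ a strict normal crossings divisor. One exists by Nagata and Hironaka. We write $\Omega^\bullet$ for $\Omega^\bullet_Y(\log D)$.

**Theorem.**

(a) *There is a tensor functor $L\mapsto\mathbf D(L)$ from de Rham local systems on $X$ to algebraic vector bundles on $X$ with a regular integrable connection and a decreasing filtration satisfying Griffiths transversality. The analytification of $\mathbf D(L)$ is $\mathcal E$.*

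(b) *On every good compactification, $\mathbf D(L)$ extends to a vector bundle $\bar E$ with a logarithmic connection whose residues have eigenvalues in $\mathbb Q\cap[0,1)$. The filtration extends to a Griffiths-transverse filtration by subbundles.*

(c) *There is a canonical isomorphism*
$$H^i_{\text{ét}}(X_{\bar k},L)\otimes_{\mathbb Q_p}B_{\rm dR}\cong H^i_{\rm dR}(X,\mathbf D(L))\otimes_kB_{\rm dR},$$
*compatible with the filtrations and the actions of $\operatorname{Gal}(\bar k/k)$.*

The filtration on de Rham cohomology is the Hodge filtration. By (b), this cohomology is computed by $\mathrm{DR}=\bar E\otimes\Omega^\bullet$, which is filtered by $\mathrm{Fil}^r\mathrm{DR}=\mathrm{Fil}^{r-\bullet}\bar E\otimes\Omega^\bullet$. We also show that the resulting filtration is independent of $Y$ and that its spectral sequence degenerates at $E_1$.

### Previous work

Parts (a) and (c) are the main theorem of Diao–Lan–Liu–Zhu [DLLZ, Thm. 1.1], and (b) follows from their Theorem 1.7. Earlier, Scholze [S2] treated proper $X$, building on work of Faltings. Liu and Zhu [LZ] constructed the analytic functor for arbitrary local systems. Li and Pan [LP] proved a logarithmic comparison theorem under an additional hypothesis on the coefficients.

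The proof in [DLLZ] rests on four bodies of work.

1. The theory of log adic spaces and their Kummer étale and pro-Kummer étale sites, with a logarithmic primitive comparison theorem. This occupies the companion paper [DLLZ2].
2. A general decompletion formalism. It is applied to three towers and used to construct a geometric Riemann–Hilbert functor over $\mathcal O\widehat\otimes B_{\rm dR}$.
3. A proof that the extension is coherent and reflexive, a computation of its residues by decompletion over $\mathbb B_{\rm dR}^+/t^r$, and a freeness criterion for logarithmic connections.
4. The results of [LZ] and Baldassarri's comparison theorem. These give the tensor structure and the independence of $Y$.

I know of no other complete proof. Later papers such as [P], [BW] and [Sh] build on [DLLZ] or [DLLZ2]. The recent paper [ALRS] explains decompletion through analytic stacks, and Bhatt and Lurie have announced a Riemann–Hilbert functor for constructible sheaves (see [B]). Both are much larger theories.

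### What is new

The statement is that of [DLLZ]. The new contribution is a proof that replaces the four items above as follows.

1. We use ordinary perfectoid spaces equipped with roots of $D$. A stalk computation reduces the required primitive comparison to Scholze's theorem for proper schemes.
2. We use (1) from the start. It gives a Hodge–Tate decomposition on a small open subset $V$ of a boundary chart. This decomposition is cut out by a projector $\lim u^{p^s}$, where $u$ is a rational expression in Galois operators. The limit converges on the whole chart. The obstructions to passing from Hodge–Tate periods to de Rham periods lie in projective modules and vanish on $V$, so they vanish.
3. This argument proves the full period isomorphism at the boundary, after a finite Kummer cover. On that cover the residues are nilpotent for an elementary reason. Part (b) follows by taking invariants under a finite group.
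4. The maps needed for the tensor structure and the independence of $Y$ are defined on compactifications. They are therefore algebraic by GAGA.

The plan of extending and then applying GAGA, the shape of the period ring, and the relation between residues and $\log\gamma$ come from [DLLZ]. The use of the Poincaré lemma follows [S2], and the substitution in Step 2 of §4 follows [LZ]. The projector combines Hida's construction with the estimates of Tate and Sen. The idea that periods spread out from a dense set is familiar from families of Galois representations [BC]. For root stacks as a substitute for Kummer topologies, see [TV].

We do not reprove the other results of [DLLZ], which concern local systems that are not de Rham, nearby cycles and Shimura varieties.

## 2. Results used

Besides classical étale cohomology, Abhyankar's lemma, and rigid GAGA and étale descent for coherent sheaves, we use the following results. None involves logarithmic geometry.

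**(I) Tate's traces** [T, §3.1, Props. 6–7 and the remark between them]. Let $K$ be the completion of a totally ramified $\mathbb Z_p$-extension of a finite extension of $k$. Let $k'$ be a finite layer and $\sigma$ a topological generator of the Galois group over $k'$. The normalized trace is a continuous projection $K\to k'$, and $\sigma-1$ is invertible on its kernel. The norms of the projection and of this inverse are bounded independently of $k'$. For $1\ne a\in1+2p\mathbb Z_p$, the operator $a\sigma-1$ has a continuous inverse on $K$.

**(II) Perfectoid spaces** [S1, Thms. 6.3, 7.9, Cor. 7.18], [S4, Prop. 8.5]. Let $S$ be affinoid perfectoid.

- Rational subsets and finite étale covers of $S$ are affinoid perfectoid.
- $\mathcal O$ and $\mathcal O^+$ are pro-étale sheaves. For $i>0$, $H^i(S,\mathcal O)=0$ and $H^i(S,\mathcal O^+)$ is almost zero.
- An étale sheaf has the same étale and pro-étale cohomology.
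- If $S\sim\varprojlim S_i$ with $S_i$ affinoid rigid spaces, the cohomology of a sheaf pulled back from some $S_i$ is the colimit of the cohomologies at finite level.

**(III) Analytic étale cohomology** [H, Prop. 2.6.3, Thm. 3.8.1]. Direct image under a finite map of rigid spaces is exact, and its stalks are the sums of the stalks over the geometric fibres. For morphisms of varieties over $C$ and constructible torsion sheaves, $Rf_*$ commutes with analytification.

**(IV) Primitive comparison** [S3, Thm. 3.13]. If $Z$ is a proper $C$-scheme and $F$ is a constructible $\mathbb F_p$-sheaf on $Z$, then
$$H^i(Z,F)\otimes\mathcal O_C/p\to H^i(Z^{\rm an}_{\text{ét}},F\otimes\mathcal O^+/p)$$
is an almost isomorphism.

**(V) Scholze's period sheaf** [S2, Prop. 6.10]. Given an étale map to the torus $\{|T_i|=1\}$, over the tower of $p$-power roots of the $T_i$ one has $\mathcal O\mathbb B^+_{\rm dR}=\mathbb B^+_{\rm dR}[[T_1-[T_1^\flat],\dots,T_n-[T_n^\flat]]]$.

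## 3. Roots of the boundary

We may assume that $X$ is connected, of dimension $n$. Fix a de Rham local system $L=\Lambda[1/p]$ of rank $d$, a good compactification with boundary components $D_a$, and a multiple $m$ of $|\mathrm{GL}_d(\mathbb F_p)|$.

The letter $q$ always denotes one of $m,mp,mp^2,\dots$. Let $K\subset C$ be the completion of $\bigcup_qk(\mu_q)$. Fix compatible primitive roots of unity $\zeta_{p^s}$. Let $t=\log[(\zeta_{p^s})_s]$, and let $\chi$ be the cyclotomic character.

### 3.1. The site

A *$q$-th root of $D_a$* on a space over $Y$ is a line bundle with a section, together with an isomorphism of its $q$-th power with the pullback of $(\mathcal O(D_a),1)$.

Let $\mathcal Y$ be the category of affinoid perfectoid spaces $S\to Y^{\rm an}$ equipped with a compatible system of $q$-th roots of each $D_a$. A morphism is a map over $Y^{\rm an}$ together with an identification of the roots. Coverings are finite, jointly surjective families of affinoid pro-étale maps. We fix a cutoff cardinal as in [S4, §4].

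There is a natural morphism of topoi $\nu:\mathcal Y\to Y^{\rm an}_{\text{ét}}$. Over $X^{\rm an}$ the roots are unique up to unique isomorphism. The cohomology of an object of $\mathcal Y$ is its usual pro-étale cohomology. The limit of a countable tower of coverings is a covering, so countable products of sheaves are exact and surjective towers have no higher limits.

A *chart* is a connected affinoid $U=\operatorname{Spa}(R,R^\circ)$, étale over $Y^{\rm an}$, with functions $T_1,\dots,T_n$ satisfying two conditions:

- The map $T$ to the closed unit polydisc is a composite of rational embeddings and finite étale maps.
- Each $D_a$ meeting the image of $U$ pulls back to the divisor of one $T_i$, and the other $T_i$ are units.

Charts form a basis of the étale topology. Put $U_q=U[T_1^{1/q},\dots,T_n^{1/q}]$. By (II), base change to the perfectoid polydisc gives an affinoid perfectoid space $\tilde U\sim\varprojlim_q U_{q,K}$. The functions $T_i^{1/q}$ make it an object of $\mathcal Y$. It carries an action of
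$$G=\Gamma\rtimes\operatorname{Gal}(K/k),\qquad\Gamma=\varprojlim_q\mu_q^n .$$

Let $S\in\mathcal Y$ lie over $U$. Lifting $S$ to $\tilde U$ means making three choices:

- a continuous $k$-embedding $K\to\mathcal O(S)$;
- compatible roots of those $T_i$ that are units;
- for each other $T_i$, compatible trivializations of the root line bundles whose $q$-th powers are the trivialization of $\mathcal O(D_a)$ given by $T_i$. The given sections then become roots of $T_i$.

These choices form a pro-finite étale $G$-torsor over $S$. Thus $\tilde U$ covers $\mathcal Y|_U$, with Čech nerve $\tilde U\times G^\bullet$. For the sheaves below this gives $\nu_*\mathcal F(U)=\mathcal F(\tilde U)^G$. It also gives the usual Cartan–Leray spectral sequence in continuous cohomology whenever $\mathcal F|_{\tilde U}$ comes from the étale site or is an increasing union of finite free $\mathcal O$-modules. The same holds over $C$, with $\Gamma$ in place of $G$.

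### 3.2. The local system

Let $Y_q$ be the algebraic stack of $q$-th roots of the $D_a$. In étale coordinates on $W\to Y$, it is $[W[T^{1/q}]/\mu_q^n]$.

The order of $\mathrm{GL}_d(\mathbb Z/p^s)$ divides some $q$. By Abhyankar's lemma [SGA1, XIII, §5], $\Lambda/p^s$ extends uniquely to a locally constant sheaf on each $W[T^{1/q}]$, hence on $Y_q$. Morphisms extend uniquely as well, by normality. Every object of $\mathcal Y$ maps to every $Y_q$. Pulling back and taking the limit over $s$ extends $\Lambda$ and $L$ to $\mathcal Y$.

For $s=1$ we can take $q=m$. Since $W[T^{1/m}]\to W$ is finite, $\Lambda/p$ becomes constant on it étale locally on $W$. **From now on we require of a chart that $\Lambda/p$ be constant on $U_m$.** Charts still form a basis.

### 3.3. The period sheaf

Write $\mathbb B^+$ for the sheaf $\mathbb B_{\rm dR}^+$ on $\mathcal Y$. Over $K$ it is $t$-torsion-free and $t$-adically complete, and $\mathbb B^+/t=\mathcal O$.

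A *frame* of $S\in\mathcal Y$ is a morphism $S\to\tilde U$ for some chart $U$. It gives elements $T_i^\flat=(T_i^{1/p^s})_s$. Since $R$ is étale over $k\langle T\rangle$, there is a unique continuous $k$-algebra map
$$\rho:R\to\mathbb B^+(S)[[y_1,\dots,y_n]],\qquad\rho(T_i)=[T_i^\flat]\exp(y_i),$$
that reduces to $R\to\mathcal O(S)$ modulo $(t,y)$.

Suppose that $f=v\prod T_i^{a_i}$ with $v\in R^\times$, and that $v^\flat$ is a compatible system of $p$-power roots of $v$ on $S$. Put
$$y(f)=\sum_i a_iy_i+\log\bigl(\rho(v)/[v^\flat]\bigr)\in(t,y).\tag{2}$$
This expression turns products into sums. Moreover $\rho(f)=[f^\flat]\exp y(f)$, where $f^\flat=v^\flat\prod(T_i^\flat)^{a_i}$.

Given a second frame with coordinates $T'$, we may localize so that both charts have the same underlying affinoid. Each $T'_l$ then has the form $v$ or $vT_i$. The frames determine $v^\flat$; in the second case it comes from the ratio of the two trivializations of the root line bundles.

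The substitution $y'_l\mapsto y(T'_l)$ carries $\rho'$ to $\rho$, by uniqueness. It therefore carries $y'(f)$ to $y(f)$ for every $f$, which is the cocycle condition. So the rings $\mathbb B^+[[y]]$, their ideals $(t,y)$ and the maps $\rho$ glue.

We can now define a filtered sheaf of $\nu^{-1}\mathcal O$-algebras by
$$\mathrm{Fil}^0\mathcal{OB}=\mathbb B^+\langle y_1/t,\dots,y_n/t\rangle,\qquad\mathcal{OB}=(\mathrm{Fil}^0\mathcal{OB})[1/t],\qquad\mathrm{Fil}^r=t^r\mathrm{Fil}^0 .$$
Here the angle brackets denote the $t$-adically completed polynomial ring.

Put $\nabla_i=\partial/\partial y_i$ and $\nabla=\sum\nabla_i\otimes\operatorname{dlog}T_i$. This connection extends the differential of $R$, because the two agree on the $T_i$. It is independent of the frame, because $\nabla y(f)=\operatorname{dlog}f$. Termwise integration in the variables $y_i/t$ gives the exact sequence
$$0\to\mathbb B^+\to\mathrm{Fil}^0\mathcal{OB}\to\mathrm{Fil}^{-1}\mathcal{OB}\otimes\Omega^1\to\mathrm{Fil}^{-2}\mathcal{OB}\otimes\Omega^2\to\cdots.\tag{3}$$

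Affinoid perfectoid objects of $X^{\rm an}_{\text{proét}}$ are objects of $\mathcal Y$. On them, (V) identifies $\mathbb B^+[[y]]$ with $\mathcal O\mathbb B_{\rm dR}^+$, through $y_i=\log(T_i/[T_i^\flat])$. Extending scalars in (1) therefore gives, for every chart $V$ over $X^{\rm an}$, a filtered, horizontal and $G$-equivariant isomorphism
$$\mathcal E(V)\otimes\mathcal{OB}(\tilde V)\cong(L\otimes\mathcal{OB})(\tilde V).\tag{4}$$
This is the only form in which we use the de Rham hypothesis. In particular, it does not matter whether (1) is stated with Scholze's period sheaf or with its completion, as in [DLLZ].

## 4. The period isomorphism at the boundary

Fix a chart $U$ and put $\tilde R=\mathcal O(\tilde U)$. Give $R$ the spectral norm and $R\widehat\otimes_kK$ the tensor product norm. The monomials $T^a$ with $a\in(\frac1m\mathbb Z[\frac1p]\cap[0,1))^n$ form a topological basis of $\tilde R$ over $R\widehat\otimes_kK$. Declare them orthonormal. The resulting norm is submultiplicative and $G$-invariant.

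For large $q$ put
$$k'=k(\mu_q),\qquad R'=R[T^{1/q}]\otimes_kk' .$$
Let $G'\subset G$ be the open normal subgroup fixing $R'$. These subgroups shrink to $1$ as $q$ grows.

The group $G'$ has topological generators $\gamma_0,\dots,\gamma_n$. The element $\gamma_0$ generates $\operatorname{Gal}(K/k')\cong\mathbb Z_p$. For $i\ge1$, $\gamma_i$ multiplies $T_i^{1/(qp^s)}$ by $\zeta_{p^s}$ and fixes the roots of the other coordinates. The elements $\gamma_1,\dots,\gamma_n$ generate $\Gamma'=\Gamma\cap G'\cong\mathbb Z_p^n$.

Let $\tau_0$ be Tate's trace $K\to k'$, applied to the coefficients in $\tilde R$. For $i\geq1$, let $\tau_i$ discard the monomials with $a_i\notin\frac1q\mathbb Z$. These are commuting $R'$-linear projectors, and $\tau=\tau_0\cdots\tau_n$ projects $\tilde R$ onto $R'$.

By (I), and because $|\zeta-1|\ge|p|$ for every root of unity $\zeta\ne1$, there is a constant $c\ge1$ **independent of $q$** such that, for $0\le i\le n$,
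$$\gamma_i=1\text{ on }\operatorname{im}\tau_i,\qquad\|(\gamma_i-1)^{-1}\text{ on }\ker\tau_i\|\le c,\qquad\|\tau_i\|,\|\tau\|\le c.\tag{5}$$

Put $w_i=y_i/(qt)$, so that $\operatorname{gr}^r\mathcal{OB}(\tilde U)=t^r\tilde R[w]$. Formula (2) gives
$$\gamma_iw_l=w_l-\delta_{il}\quad(i\ge1),\qquad\gamma_0w_l=\chi(\gamma_0)^{-1}w_l .$$
Extend $\rho$ to $R'$ using $k'\subset\mathbb B^+(\tilde U)$ and $T_i^{1/q}\mapsto[(T_i^{1/q})^\flat]\exp(y_i/q)$. Its image is fixed by $G'$.

**Lemma 1.**

(i) *The Koszul complex of $\gamma_1-1,\dots,\gamma_n-1$ on $\tilde R[w]$ has cohomology only in degree $0$, where it is $A=R'\widehat\otimes_{k'}K$. The same holds after base change from $K$ to $C$.*

(ii) *On $t^rA$, the operator $\gamma_0-1$ is bijective if $r\ne0$. If $r=0$, its kernel and cokernel are both $R'$.*

(iii) *$\mathcal{OB}(\tilde U)^{G'}=R'$ and $\mathcal{OB}(\tilde U)^G=R$, with filtration concentrated in degree $0$.*

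*Proof.* The ring $\tilde R$ is the direct sum of $A$ and the $\Gamma'$-stable modules $\tilde R_i=\tau_1\cdots\tau_{i-1}(1-\tau_i)\tilde R$. The operator $\gamma_i-1$ is bijective on $\tilde R_i$, hence on $\tilde R_i[w]$ by induction on the degree. On $A[w]$ it is a difference operator in $w_i$. It is surjective, and its kernel consists of the polynomials not involving $w_i$. This proves (i).

Part (ii) is (I). By (i) and (ii), the leading term of a nonzero $G'$-invariant has degree $0$ and lies in $R'$. Subtracting its image under $\rho$ must then give zero. This and $(R')^G=R$ prove (iii). ∎

**Lemma 2 (ordinary projector).** *Let $\tau$ be an idempotent operator of norm at most $c$ on a $\mathbb Q_p$-Banach space, where $c\geq1$. Suppose $\|u-\tau\|<c^{-2}$. Then $e=\lim_s u^{p^s}$ exists and is idempotent. Moreover $\|e-\tau\|<1$, and $e$ maps $\operatorname{im}\tau$ isomorphically onto $\operatorname{im}e$.*

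*Proof.* Use the equivalent norm $\max(|x|,|\tau x|)$. This changes operator norms by a factor of at most $c$, so now $\|\tau\|\le1$ and $\varepsilon:=\|u-\tau\|<c^{-1}$. Every positive power of $u$ is within $\varepsilon$ of $\tau$.

For commuting operators $a,b$ of norm at most $1$,
$$\|a^p-b^p\|\le\max(|p|,\|a-b\|)\,\|a-b\| .$$
Iterating this for the pairs $(u^p,u)$ and $(u^2,u)$ shows that $u^{p^s}$ converges to an idempotent $e$. We have $\|e-\tau\|\le\varepsilon$, which gives $\|e-\tau\|<1$ in the original norm. Finally, $e\tau+(1-e)(1-\tau)$ is within $\varepsilon$ of the identity. It is therefore invertible, and it conjugates $\tau$ to $e$. ∎

**Proposition 3.** *Let $Q=(L\otimes\mathcal{OB})(\tilde U)$ and $E'=Q^{G'}$. For $q$ large, the following hold.*

(i) *The filtration on $E'$ is finite, with finite projective graded pieces over $R'$.*

(ii) *The map $E'\otimes_{R'}\mathcal{OB}\to L\otimes\mathcal{OB}$ is a filtered isomorphism of sheaves over $\tilde U$.*

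(iii) *Each $\nabla_i$ is nilpotent on $E'/T_i^{1/q}E'$.*

*Proof.* **Step 0: a basis.** Since $\Lambda/p$ is constant on $\tilde U$, the sheaf $\Lambda\otimes\mathcal O^+/p^s$ is a successive extension of copies of $\mathcal O^+/p$. By (II) and passage to the limit, $H^1(\tilde U,\Lambda\otimes\mathcal O^+)$ is almost zero.

Choose $\varpi\in K$ with $|p|<|\varpi|<1$. Then $\varpi$ times a basis of $\Lambda/p$ lifts to sections of $\Lambda\otimes\mathcal O^+$. These lifts are divisible by $\varpi$. The quotients $b_1,\dots,b_d$ form a basis modulo $p/\varpi$, hence a basis. By acyclicity of $\mathcal O$, they lift to a basis of $L\otimes\mathbb B^+$ over $\tilde U$.

Put $N=(L\otimes\mathbb B^+)(\tilde U)$ and $M=N/tN=\bigoplus_l\tilde Rb_l$. Give $M$ the maximum norm in this basis. The action of $G$ on $M$ is continuous, and
$$\mathrm{Fil}^0Q=N\langle w\rangle,\qquad\operatorname{gr}^rQ=t^rM[w].$$

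Suppose $f(w)\in Q$ is $\Gamma'$-invariant. Evaluating $\gamma_if=f$ at the $i$-th unit vector and using Taylor's formula gives
$$\gamma_i\bigl(f(0)\bigr)=\bigl(\exp(qt\nabla_i)f\bigr)(0)\qquad(i\ge1).\tag{6}$$

**Step 1: the Hodge–Tate decomposition extends.** Choose a nonempty connected rational subset $V\subset U$ that misses the boundary. A subscript $V$ denotes the corresponding objects over $V$. As $U$ is smooth and connected, $R\to R_V$ is injective. Expanding in topological bases shows that $M\to M_V$ is injective too. It does not increase norms.

Let $P_V^r\subset M_V$ be the image of
$$t^{-r}\operatorname{gr}^r\mathcal E(V)\otimes_RR'\subset\operatorname{gr}^0Q_V=M_V[w]$$
under $w\mapsto0$. By (4), the module $P_V=\bigoplus_rP_V^r$ satisfies $P_V\otimes_{R'_V}\tilde R_V=M_V$. By (6) and Griffiths transversality,
$$\gamma_0=\chi(\gamma_0)^{-r}\text{ on }P_V^r,\qquad(\gamma_i-1)P_V^r\subset\bigoplus_{s<r}P_V^s\quad(i\ge1).\tag{7}$$

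We show that $P=M\cap P_V$ is free over $R'$ and that $P\otimes_{R'}\tilde R=M$. Let $\lambda$ be a power of $p$ with $c|\lambda|<1$, and consider
$$u_i=\Bigl(1-\frac{\gamma_i-1}{\lambda}\Bigr)^{-1},\qquad u=u_0u_1\cdots u_n .$$
On $\tilde R$, (5) shows that $u_i$ exists, equals $1$ on $\operatorname{im}\tau_i$, and has norm at most $c|\lambda|$ on $\ker\tau_i$.

Let the $\tau_i$ act coordinatewise on $M=\tilde R^d$. The action of $\gamma_i$ on $M$ differs from the coordinatewise action by an operator of norm at most
$$\eta=\max_{i,l}|\gamma_ib_l-b_l|.$$
By continuity, $\eta\to0$ as $q\to\infty$. Once $c\eta<|\lambda|$, the geometric series shows that $u_i$ exists on $M$, with
$$\|u_i-\tau_i\|\le c^2\max(|\lambda|,\eta/|\lambda|).$$
The same bound holds on $M_V$. Choose first $\lambda$ and then $q$ so that
$$\|u-\tau\|<c^{-2}\ \text{ on }M\text{ and }M_V,\qquad\chi(\gamma_0)\in1+p\lambda\mathbb Z_p .$$

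Lemma 2 gives compatible projectors $e=\lim u^{p^s}$ on $M$ and $M_V$, linear over $R'$ and $R'_V$ respectively. The elements $eb_l$ form an $R'$-basis of $eM$ and an $R'_V$-basis of $eM_V$. Since $|eb_l-b_l|<1$, they also form an $\tilde R$-basis of $M$.

By (7), $u$ preserves $P_V$ and is block triangular there, with diagonal blocks given by scalars in $1+p\mathbb Z_p$. Hence $u^{p^s}x\to x$ for all $x\in P_V$. In other words, $P_V\subset eM_V$.

This inclusion becomes an isomorphism after tensoring with $\tilde R_V$. Since $R'_V$ is a direct summand of $\tilde R_V$, it is already an equality. Therefore $P=M\cap eM_V=eM$, which proves the claim.

Being an intersection of $G'$-stable modules, $P$ is $G'$-stable. It inherits the polynomial identities implied by (7). Thus $\gamma_1,\dots,\gamma_n$ are unipotent on $P$, and $P=\bigoplus_rP^r$, where $\gamma_0$ acts on $P^r$ by $\chi(\gamma_0)^{-r}$.

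**Step 2: from Hodge–Tate to de Rham.** Put
$$I^r=t^r\exp\Bigl(\sum_{i\ge1}w_i\log\gamma_i\Bigr)P^r\subset\operatorname{gr}^rQ .$$
The logarithms and the exponential are finite sums. The module $I^r$ is finite projective over $R'$. It is fixed by $\Gamma'$ because $\gamma_iw_l=w_l-\delta_{il}$. It is fixed by $\gamma_0$ because $\gamma_0\gamma_i\gamma_0^{-1}=\gamma_i^{\chi(\gamma_0)}$. The exponential is an invertible matrix, so
$$\operatorname{gr}Q=\Bigl(\bigoplus_rI^r\Bigr)\otimes_{R'}\operatorname{gr}\mathcal{OB}(\tilde U).\tag{8}$$

Let $H=Q^{\Gamma'}$. By (8) and Lemma 1(i), each $\operatorname{gr}^rQ$ has vanishing first Koszul cohomology. Completeness then gives $\operatorname{gr}H=(\operatorname{gr}Q)^{\Gamma'}$.

By Lemma 1(ii), the kernel and cokernel of $\gamma_0-1$ on $\operatorname{gr}^rH$ are both $I^r$. Over $V$ they are $I^r\otimes_RR_V$. Since $I^r$ is projective over $R$, **the cokernel injects into the cokernel over $V$.**

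Suppose that $x\in\mathrm{Fil}^rH$ and $(\gamma_0-1)x\in\mathrm{Fil}^sH$, with $s>r$. By (4) and Lemma 1, every $G'$-invariant of $\operatorname{gr}^aQ_V$ lifts to a $G'$-invariant of $\mathrm{Fil}^aQ_V$. Subtracting such lifts for $a=r,\dots,s-1$, we write $x=x_0+x'$ over $V$, with $x_0$ invariant and $x'\in\mathrm{Fil}^sH_V$.

Thus the class of $(\gamma_0-1)x$ in the cokernel of $\gamma_0-1$ on $\operatorname{gr}^sH$ vanishes over $V$. By injectivity it vanishes. We can therefore change $x$ by an element of $\mathrm{Fil}^sH$ to arrange that $(\gamma_0-1)x\in\mathrm{Fil}^{s+1}H$.

Iterating and passing to the limit, every element of $I^r$ lifts to $E'$. So $\operatorname{gr}^rE'=I^r$, which proves (i). By (8) and completeness, $E'\otimes_{R'}\mathcal{OB}(\tilde U)\to Q$ is a filtered isomorphism. Since $L\otimes\mathrm{Fil}^0\mathcal{OB}$ is free over $\tilde U$, this proves (ii).

**Step 3: the residues.** The operator $\nabla_i$ is $R'$-linear on $E'/T_i^{1/q}E'$. It suffices to check that it is nilpotent at each maximal ideal of $R'/T_i^{1/q}R'$.

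Choose a point $\xi:\operatorname{Spa}(C,\mathcal O_C)\to\tilde U$ above such an ideal. All roots of $T_i$ vanish at $\xi$. Hence $\gamma_i$ induces an automorphism of the object $\xi\in\mathcal Y$ that is the identity on $C$. It acts on $L_\xi\otimes B_{\rm dR}$ through some $g\in\mathrm{GL}_{\mathbb Q_p}(L_\xi)$.

Restrict to $\xi$ and set $w=0$. This gives a map $R'\to B_{\rm dR}^+$ that lifts $\xi$ and kills $T_i^{1/q}$. By (ii), it also gives an isomorphism
$$E'\otimes_{R'}B_{\rm dR}\cong L_\xi\otimes B_{\rm dR}.$$
Let $\mathcal N$ be the endomorphism of $E'\otimes_{R'}B_{\rm dR}^+$ induced by $\nabla_i$. Formula (6) says that $g=\exp(qt\mathcal N)$.

The characteristic polynomial of $g$ therefore has coefficients in $\mathbb Q_p$ and is congruent to $(Z-1)^d$ modulo $t$. So it equals $(Z-1)^d$. Hence $qt\mathcal N=\log g$ is nilpotent, and so is $\mathcal N$. Reducing $\mathcal N$ modulo $t$ proves (iii). ∎

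## 5. The algebraic connection

Define
$$\bar{\mathcal E}=\nu_*(L\otimes\mathcal{OB}).$$
It inherits an integrable logarithmic connection and a Griffiths-transverse filtration. By (4) and Lemma 1(iii), its restriction to $X^{\rm an}$ is $\mathcal E$.

Take $U$ and $q$ as in Proposition 3. Let $U_1\to U$ be another chart with the same coordinates and with ring $R_1$. Proposition 3(ii) and Lemma 1(iii) give a filtered identification
$$(L\otimes\mathcal{OB})(\tilde U_1)^{G'}=E'\otimes_RR_1 .$$
Averaging over the finite group $G/G'$ gives $\bar{\mathcal E}(U_1)=(E')^G\otimes_RR_1$.

The module $(E')^G$ is a filtered direct summand of $E'$, stable under the connection, and $R'$ is finite free over $R$. Thus $\bar{\mathcal E}$ is a vector bundle filtered by subbundles.

Filter $E'/T_iE'$ by the images of $T_i^{l/q}E'$ for $0\le l\le q$. We have
$$\nabla_i(T_i^{l/q}x)=T_i^{l/q}(\nabla_i+l/q)x .$$
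By Proposition 3(iii), $\prod_{l=0}^{q-1}(\nabla_i-l/q)$ is nilpotent on $E'/T_iE'$. It is therefore nilpotent on the summand $\bar{\mathcal E}(U)/T_i\bar{\mathcal E}(U)$. So the residues of $\bar{\mathcal E}$ have eigenvalues in $\mathbb Q\cap[0,1)$.

By GAGA, $\bar{\mathcal E}$ and its filtration come from a filtered vector bundle $\bar E$ on $Y$. The connection is algebraic too, since it is an $\mathcal O$-linear splitting of the logarithmic Atiyah sequence. Put
$$\mathbf D(L)=\bar E|_X .$$
It is regular because it has a logarithmic extension.

The map $\mathrm{DR}\to j_*(\mathbf D(L)\otimes\Omega_X^\bullet)$ is a quasi-isomorphism, by the argument of [D, II, §3]. Indeed, raise the allowed pole order along a component $T_i=0$ from $h-1$ to $h\ge1$. On the quotient complex, contraction with $T_i\,\partial/\partial T_i$ is a homotopy between $0$ and the invertible operator $\operatorname{Res}-h$. Since $j$ is affine, we obtain
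$$H^i(Y,\mathrm{DR})=H^i_{\rm dR}(X,\mathbf D(L)).\tag{9}$$

## 6. The comparison isomorphism

Let $\mathcal Y_C$ be the site of objects of $\mathcal Y$ over $C$. The group $\operatorname{Gal}(\bar k/k)$ acts on it. All maps in this section are natural, hence equivariant.

**Lemma 4.** *There is a natural isomorphism $R\Gamma(X_{\bar k},L)\otimes B_{\rm dR}^+\cong R\Gamma(\mathcal Y_C,L\otimes\mathbb B^+)$.*

*Proof.* In this proof all spaces and charts are over $C$. Let $F=\Lambda/p$, and let $\mathcal F$ be $F$ or $F\otimes\mathcal O^+/p$. For a chart $U$, write $\pi_q:U_q\to U$.

The stalk of $\mathcal O^+/p$ at a geometric point $x=\operatorname{Spa}(C',C'^+)$ is $C'^+/p$, where $C'$ is the completed algebraic closure of the residue field. Passing from $U$ to $U_q$ or $\tilde U$ does not change $C'$. Also, $\mathcal O^+(S)/p$ turns the limits defining pro-étale maps into colimits. So $\mathcal O^+/p$ on $U_q$, and on the pro-étale site of $\tilde U$, is pulled back from $U_{\text{ét}}$.

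By (II), $H^b(\tilde U,\mathcal F)=\varinjlim_qH^b(U_q,\mathcal F)$. Insert this into the Cartan–Leray spectral sequence and pass to the colimit over étale neighbourhoods of $x$. Since $\pi_{q*}$ is exact, we get
$$(R^a\nu_*\mathcal F)_x=H^a\bigl(\Gamma,\varinjlim_q(\pi_{q*}\mathcal F)_x\bigr).\tag{10}$$
By (III), $(\pi_{q*}(F\otimes\mathcal O^+/p))_x=(\pi_{q*}F)_x\otimes C'^+/p$. Hence
$$R\nu_*F\otimes\mathcal O^+/p\cong R\nu_*(F\otimes\mathcal O^+/p).\tag{11}$$

Over $X^{\rm an}$ the maps $\pi_q$ are torsors, so the module in (10) is coinduced and $R\nu_*F$ restricts to $F$. This gives a restriction map $R\nu_*F\to Rj_*F$. We claim that it is an isomorphism.

Let $j_q:U_q^*\to U_q$ be the complement of the boundary. Apply Hochschild–Serre to the finite étale covers $U_q^*\to U^*$ and pass to stalks and to the colimit over $q$. This gives
$$H^a\bigl(\Gamma,\varinjlim_q(\pi_{q*}R^bj_{q*}F)_x\bigr)\Longrightarrow(R^{a+b}j_*F)_x .$$

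Use the standard computation for $\mathbb G_m^n\subset\mathbb A^n$, transported by (III) and étale localization. It shows that $j_{q*}F=F$. It also shows that, for $b>0$, the sheaf $R^bj_{q*}F$ is generated by sections of $F$ times cup products of the mod $p$ Kummer classes of the $T_i^{1/q}$. These classes vanish on $U_{pq}^*$.

Only the row $b=0$ survives, and it is the right side of (10). Both identifications are the edge maps for the same tower of torsors, so they commute with restriction. This proves the claim.

By (III), dévissage and passage to the limit, restriction to $X$ now identifies $R\Gamma(\mathcal Y_C,\Lambda)$ with the perfect complex $R\Gamma(X_{\bar k},\Lambda)$.

Moreover, $Rj_*F$ is the analytification of a bounded constructible complex on $Y_C$. By (IV) and (11), the map
$$R\Gamma(\mathcal Y_C,\Lambda)\otimes\mathcal O_C\to R\Gamma(\mathcal Y_C,\Lambda\otimes\mathcal O^+)$$
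is an almost isomorphism modulo $p$. Both sides are derived $p$-complete, so it is an almost isomorphism. Inverting $p$ shows that the map
$$R\Gamma(\mathcal Y_C,\Lambda)\otimes B_{\rm dR}^+\to R\Gamma(\mathcal Y_C,L\otimes\mathbb B^+)$$
is an isomorphism modulo $t$. Both sides are derived $t$-complete, and the lemma follows. ∎

**Lemma 5.** *For every $b$, multiplication gives an isomorphism*
$$\bigoplus_rR\Gamma(Y,\operatorname{gr}^r\bar E\otimes\Omega^b)\otimes_kt^{-r}C\;\cong\;R\Gamma\bigl(\mathcal Y_C,\operatorname{gr}^0(L\otimes\mathcal{OB})\otimes\Omega^b\bigr).$$

*Proof.* Let $U$ be a chart over $k$. The bundle $\Omega^b$ is free there, so we omit it. By (II) and Cartan–Leray, the cohomology of $\operatorname{gr}^0(L\otimes\mathcal{OB})$ on $\mathcal Y_C|_U$ is the $\Gamma$-cohomology of $(M\widehat\otimes_KC)[w]$.

The cohomology of $\Gamma'\cong\mathbb Z_p^n$ is computed by the Koszul complex. By Proposition 3(ii) and Lemma 1(i), it is $\bigoplus_r\operatorname{gr}^rE'\widehat\otimes_{k'}t^{-r}C$, in degree $0$.

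Take invariants under the finite group $\Gamma/\Gamma'$. Galois descent gives $(E')^\Gamma=(E')^G\otimes_kk'$, so the result is
$$\bigoplus_r\operatorname{gr}^r\bar{\mathcal E}(U)\widehat\otimes_kt^{-r}C .$$
This is also the cohomology of the vector bundle $\bigoplus_rt^{-r}\operatorname{gr}^r\bar{\mathcal E}_C$ on $U_C$. Since charts form a basis, the global cohomologies agree. GAGA and flat base change finish the proof. ∎

Give $\mathrm{DR}\otimes_kB_{\rm dR}$ the tensor product filtration. Multiplication, the Poincaré lemma (3) and Lemma 4 give a map
$$\begin{aligned}\alpha:R\Gamma\bigl(Y,\mathrm{Fil}^0(\mathrm{DR}\otimes_kB_{\rm dR})\bigr)&\to R\Gamma\bigl(\mathcal Y_C,\mathrm{Fil}^0(L\otimes\mathcal{OB}\otimes\Omega^\bullet)\bigr)\\&\cong R\Gamma(\mathcal Y_C,L\otimes\mathbb B^+)\cong R\Gamma(X_{\bar k},L)\otimes B_{\rm dR}^+ .\end{aligned}$$

The source is a finite successive extension of shifts of the complexes $R\Gamma(Y,\operatorname{gr}^r\bar E\otimes\Omega^b)\otimes_kt^{-r-b}B_{\rm dR}^+$. So both source and target are perfect over $B_{\rm dR}^+$. By Lemma 5, $\alpha$ is an isomorphism modulo $t$. By Nakayama's lemma it is an isomorphism. Inverting $t$ and using (9) gives the Galois-equivariant isomorphism in (c).

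To compare filtrations, choose $r_0\le r_1$ with $\mathrm{Fil}^{r_0}\mathrm{DR}=\mathrm{DR}$ and $\mathrm{Fil}^{r_1+1}\mathrm{DR}=0$. Put $Z_{r_0}=t^{-r_0}B_{\rm dR}^+$. For $r_0<r\le r_1$, choose a $k$-linear complement $Z_r$ to $t^{1-r}B_{\rm dR}^+$ in $t^{-r}B_{\rm dR}^+$. The $i$-th cohomology of the source of $\alpha$ is then
$$\bigoplus_rH^i(Y,\mathrm{Fil}^r\mathrm{DR})\otimes_kZ_r .$$
Its image in $H^i_{\rm dR}\otimes B_{\rm dR}$ is exactly $\mathrm{Fil}^0$. Thus the isomorphism in (c) identifies the two $\mathrm{Fil}^0$. Multiplying by $t^r$, it identifies every $\mathrm{Fil}^r$.

The cohomology of the target of $\alpha$ has no $t$-torsion. Hence each map $H^i(Y,\mathrm{Fil}^r\mathrm{DR})\to H^i(Y,\mathrm{DR})$ is injective, which is the asserted degeneration.

## 7. Independence of choices and the tensor structure

Let $f:Y'\to Y$ be a morphism of good compactifications of $X$, and let $m'$ be a multiple of $m$. Each $f^*D_a$ is a nonnegative integral combination of boundary components of $Y'$. Tensor products of roots therefore define a functor $\mathcal Y'\to\mathcal Y$ that does not change the underlying perfectoid space.

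This functor respects the extensions of $\Lambda$, by their uniqueness. Locally, $f^*T_i$ is a unit times a monomial. The substitution $y_i\mapsto y(f^*T_i)$ of (2) thus defines a filtered horizontal map of period sheaves, exactly as in §3.3.

We obtain a map $f^*\bar{\mathcal E}\to\bar{\mathcal E}'$ that is the identity of $\mathcal E$ on $X^{\rm an}$. By GAGA on $Y'$ it is algebraic. So the two constructions put the same algebraic structure on $\mathcal E$.

These pullback maps commute with $\alpha$. They also commute with the identifications in (9) and Lemma 4, which are given by restriction to $X$. Hence the two comparison isomorphisms agree. Both are filtered isomorphisms, so the two Hodge filtrations agree as well.

Any two choices of $(Y,m)$ are dominated by a third. Thus $\mathbf D(L)$, the Hodge filtration and the comparison isomorphism are independent of these choices. With §§5–6, this proves (b) and (c).

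Finally, let $L$ and $L'$ be de Rham. Then $L\otimes L'$ is de Rham, with associated bundle $\mathcal E\otimes\mathcal E'$. Choose one $m$ that works for all three local systems.

A morphism $L\to L'$ extends to $\mathcal Y$. It induces a map $\bar{\mathcal E}(L)\to\bar{\mathcal E}(L')$, which is algebraic by GAGA. This makes $\mathbf D$ a functor and shows that the choice of lattice is immaterial.

Multiplication in $\mathcal{OB}$ likewise gives an algebraic map
$$\bar E(L)\otimes\bar E(L')\to\bar E(L\otimes L').$$
By (4), it is a filtered horizontal isomorphism over $X^{\rm an}$, hence over $X$. Lemma 1(iii) gives $\mathbf D(\mathbb Q_p)=\mathcal O_X$. The associativity, commutativity and unit constraints come from those of the ring $\mathcal{OB}$. This proves (a) and completes the proof of the theorem. ∎
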